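\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\def\tr{\mathop{\rm tr}\nolimits}
\def\diag{\mathop{\rm diag}\nolimits}
\def\pr{\mathop{\rm pr}\nolimits}
\def\PVI{{\rm P6}}
\def\abcd{\alpha,\beta,\gamma,\delta}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cP{\mathcal{P}}
\def\cT{\mathcal{T}}
\def\cX{\mathcal{X}}

\begin{document}

\title{On the parity of the Lax pairs of the sixth Painlev\'e equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The sixth Painlev\'e equation is affine in its parameters $\abcd$,
that is, in the squares of its four monodromy exponents $\theta_j$.
The second order Fuchsian Lax pairs of Loray and of Conte are polynomial in the
$\theta_j$, but they are not even in all of them, so they are branched in the
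parameters. We give a third order Fuchsian pair which is affine in $\abcd$ and
rational in $x,u,u'$. We then prove that this order cannot be lowered:
a second order Fuchsian pair exists over a field $k\subset\CC$ containing the
parameters if and only if $k$ contains one of the $\theta_j$ or the four
$\theta_j^2$ are equal. Both results extend to the Garnier systems in two or
more variables, for which the second alternative disappears.
\end{abstract}

\noindent\textit{Keywords}: sixth Painlev\'e equation, Garnier system,
Fuchsian system, Lax pair, field of definition.

\noindent\textit{MSC 2020}: 34M55, 34M56.

\tableofcontents

\section{Introduction}

The monodromy preserving deformation of a second order linear equation with
four Fuchsian points $t=\infty,0,1,x$ and one apparent point $t=u$ is governed
\cite{Fuchs} by the sixth Painlev\'e equation $\PVI$,
\begin{align*}
E(u)\equiv{}&-u''+\frac12\left[\frac1u+\frac1{u-1}+\frac1{u-x}\right]u'^2
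-\left[\frac1x+\frac1{x-1}+\frac1{u-x}\right]u'\\
&+\frac{u(u-1)(u-x)}{x^2(x-1)^2}
\left[\alpha+\beta\frac{x}{u^2}+\gamma\frac{x-1}{(u-1)^2}
+\delta\frac{x(x-1)}{(u-x)^2}\right]=0.
\end{align*}
The monodromy exponents enter it only through their squares,
\begin{equation}
(2\alpha,-2\beta,2\gamma,1-2\delta)
=(\theta_\infty^2,\theta_0^2,\theta_1^2,\theta_x^2),
\end{equation}
and the same is true of the scalar linear equation.

Matrices allow one to dispense with the apparent point. We call
\emph{Fuchsian pair} a system
\begin{equation}\label{eqPair}
\partial_x\Psi=L\Psi,\quad \partial_t\Psi=M\Psi,\quad
M=\frac{M_0}{t}+\frac{M_1}{t-1}+\frac{M_x}{t-x},
\end{equation}
which is compatible whenever $u$ solves $\PVI$. Here $L$ is any rational matrix
function of $t$, and the dependence on $x,u,u'$ is algebraic. The \emph{order}
is the size of the matrices, and $M_\infty=-M_0-M_1-M_x$.
The traces of the monodromy matrices of the traceless part of $M$ are first
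integrals of $\PVI$. The pair is called \emph{true} if they are not all
constant. This excludes pairs in which $u$ is merely inserted by a change of
basis.

In \cite{Conte2007}, Conte argued that a Lax pair ought to be holomorphic in the
parameters, as $\PVI$ is, and observed that the pair of Jimbo and Miwa \cite{JM}
has a pole in one exponent. His attempt to remove this pole led to entries
algebraic in $x,u,u'$. The problem left at the end of \cite{Conte2007}, to find
a second order pair holomorphic in the $\theta_j$ and rational in $x,u,u'$, was
solved by Loray \cite{Loray} and by Conte \cite{ConteCRAS,ConteJMP}. A recent
account, with a $q$-discrete analogue, is in \cite{Conte2025}.

These pairs are still not holomorphic in $\abcd$. That of Loray has the
exponent $\theta_\infty-1$. That of Conte is affine in three of the
$\theta_j^2$ but, as noted in \cite{ConteJMP}, not in the fourth: it contains
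$\theta_x-1=\sqrt{1-2\delta}-1$. The familiar pairs of higher order
\cite{Harnad,NY,Boalch} are also written with the exponents themselves.

Our purpose is to determine when this last square root can be removed. The
results are the following.
\begin{itemize}
\item There is an explicit true Fuchsian pair of order three, affine in
$\abcd$ and rational in $x,u,u'$ (Theorem \ref{thmThree}).
\item A true Fuchsian pair of order two, rational over a field $k\subset\CC$
containing $\abcd$, exists if and only if some $\theta_j$ lies in $k$ or the
four $\theta_j^2$ are equal (Theorem \ref{thmTwo}).
\item No true Fuchsian pair of order two is holomorphic, or even meromorphic,
in $\abcd$ near the point $(0,0,0,1/2)$. This holds for every choice of $L$,
and also for algebraic entries. Thus the order three is minimal
(Corollary \ref{corHolo}).
\end{itemize}

Section \ref{secDouble} recalls a second order pair which is even in all the
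exponents but has a double pole. Section \ref{secOdd} shows how a square root
appears when this pole is made simple. The third order pair is built in section
\ref{secThree} and extended to the Garnier systems in section \ref{secGarnier}.
The obstruction at second order is proven in section \ref{secObstruction}, for
any number of variables.

\section{Even Lax pair with a double pole}\label{secDouble}

The pair of this section is a matrix form of the scalar pair of Fuchs. It is a
variant of the companion normal form of \cite{DL,Komyo}, and we do not claim it
as new. We verify it because all later formulae rest on it. Set
\begin{equation}\label{eqNot}
\begin{gathered}
\tau=t-x,\quad \xi=x(x-1),\quad m=-\frac{u-x}{\xi},\quad
\kappa=\frac{\xi u'-u(u-1)}{2(u-x)},\\
\nu=\frac{\theta_\infty^2-1}{4},\quad e=\frac{\theta_x^2}{4m^2},\quad
a_1=-a_0=\kappa,\quad b_0=-\frac ux,\quad b_1=\frac{u-1}{x-1},\\
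c_j=\frac{\theta_j^2-4\kappa^2}{4b_j}\ \ (j=0,1),\quad
h=\nu+\frac{c_0-eb_0}{x}+\frac{c_1-eb_1}{x-1}.
\end{gathered}
\end{equation}
Note that $b_0+b_1+m=0$ and $b_1+xm=1$. Consider
\begin{equation}\label{eqTwo}
\partial_t y=\cM y,\quad \partial_x y=\cL y,\quad
\cM=\begin{pmatrix}a&b\\c&-a\end{pmatrix},\quad
\cL=\begin{pmatrix}\hat a&\hat b\\\hat c&-\hat a\end{pmatrix},
\end{equation}
with
\begin{gather*}
a=\frac{\kappa}{t(t-1)},\qquad
b=\frac{t-u}{t(t-1)\tau}=\frac{b_0}{t}+\frac{b_1}{t-1}+\frac m\tau,\\
c=\nu+\frac{c_0}{t}+\frac{c_1}{t-1}+\frac{me}{\tau},\\
\hat a=-\frac m2,\qquad \hat b=-\frac m\tau,\qquad
\hat c=-\frac{me}{\tau}-h-\nu m\tau .
\end{gather*}
The function $c-eb$ is regular at $t=x$, where its value is $h$.

The traceless matrix $R=\partial_x\cM-\partial_t\cL+[\cM,\cL]$ has the elements
\begin{equation}\label{eqR}
\begin{aligned}
R_{11}&=\partial_xa-\partial_t\hat a+b\hat c-\hat bc,\\
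R_{12}&=\partial_xb-\partial_t\hat b+2(a\hat b-\hat ab),\\
R_{21}&=\partial_xc-\partial_t\hat c+2(\hat ac-a\hat c).
\end{aligned}
\end{equation}
First,
\[
t(t-1)\tau^2R_{12}=-u'\tau+(t-u)(1+m\tau)-mt(t-1)-2m\kappa\tau,
\]
which vanishes identically by the definitions of $m$ and $\kappa$. Next,
\[
R_{11}=\frac{\kappa'}{t(t-1)}+\frac{m(c-eb)}{\tau}-(h+\nu m\tau)b
\]
is regular at $t=x$ and is $O(t^{-2})$ at infinity. It therefore equals
$F/(t(t-1))$ with $F$ independent of $t$, and the residue at $t=0$ gives
\begin{equation}\label{eqF}
F=\kappa'+b_0b_1\left[\nu-\frac{c_0}{xb_0}+\frac{c_1}{(x-1)b_1}
-\frac e\xi\right]=-\frac{\xi}{2(u-x)}\,E(u).
\end{equation}
The last equality is checked on each power of $u'$ by means of
\begin{gather*}
\frac{x}{u^2}-\frac{x-1}{(u-1)^2}=\frac{(u-x)^2-\xi}{u^2(u-1)^2},\\
u(u-1)=\xi+(2x-1)(u-x)+(u-x)^2 .
\end{gather*}

Finally, $R_{11}=R_{12}=0$ implies $R_{21}=0$. Indeed, $R_{21}$ vanishes at
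infinity and has at most simple poles at $j=0,1,x$. If $\cM_j$ is the residue
of $\cM$ at $j$, that of $R$ is the sum of $\cM_j'$ and a commutator with
$\cM_j$. Since $\det\cM_j=-\theta_j^2/4$ is constant, we have
$\tr(\cM_j\,{\rm Res}_jR)=0$. As the residue of $b$ is not zero,
${\rm Res}_jR_{21}=0$. Hence $R=0$ is equivalent to $\PVI$.

The monodromy of $\cM$ has nonconstant traces. To see this, let $x\to0$ with
$b_0$ and $\kappa$ fixed and generic. The trace along a circle surrounding only
$0$ and $x$ tends to $2\cos\pi\sigma$, where $\sigma^2$ is the limit of
$-4\det(\cM_0+\cM_x)$. This is a polynomial in $\kappa$ with the nonzero
leading term $-4m\kappa^2/b_0$.

The pair (\ref{eqTwo}) is affine in the four $\theta_j^2$. It is not Fuchsian,
because the constant $\nu$ in $c$ is a double pole of $\cM\,{\rm d}t$ at
infinity.

\section{Fuchsian Lax pairs of second order}\label{secOdd}

Let $k\subset\CC$ be a field containing the $\theta_j^2$. In three situations,
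classical transformations give a true Fuchsian pair of order two which is
rational over $k$.

\medskip\noindent
(a) Suppose $\theta_\infty\in k$. Then $\mu=(\theta_\infty-1)/2$ obeys
$\mu^2+\mu=\nu$. In the variables $(y_1,y_2-\mu ty_1)$, the matrix $\cM$
becomes
\begin{equation}\label{eqRef}
\begin{pmatrix}a+\mu tb&b\\ c-\mu-2\mu ta-\mu^2t^2b&-a-\mu tb\end{pmatrix}.
\end{equation}
It is Fuchsian, with the exponents
$(\theta_\infty-1,\theta_0,\theta_1,\theta_x)$ of the pair of Loray.

\medskip\noindent
(b) Suppose $\theta_j\in k$ for a finite point $j$. Let $a_j,b_j,c_j$ be the
residues of $a,b,c$ there. Then $\mu=(a_j+\theta_j/2)/b_j$ obeys
$c_j+2\mu a_j-\mu^2b_j=0$. In the variables $(y_1,(y_2+\mu y_1)/(t-j))$, the
matrix $\cM$ becomes
\[
\begin{pmatrix}a-\mu b&(t-j)b\\
(c+2\mu a-\mu^2b)/(t-j)&\mu b-a-1/(t-j)\end{pmatrix}.
\]
It is Fuchsian, with $\theta_j$ replaced by $\theta_j-1$. For $j=x$ these are
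the exponents of the pair of Conte.

\medskip\noindent
(c) Suppose the four $\theta_j^2$ are equal to $\theta^2$. In the elliptic form
of $\PVI$ the force is proportional to $\sum\theta_j^2\wp'(z+\omega_j)$, which
is then $8\theta^2\wp'(2z)$. The duplication $z\mapsto2z$, that is
\[
v=\frac{(u^2-x)^2}{4u(u-1)(u-x)},
\]
therefore maps $u(x)$ to a solution $v(x)$ of $\PVI$ with squared exponents
$(16\theta^2,0,0,0)$ \cite{Manin,TOS}. Since $0\in k$, (b) applies to $v$.
The resulting pair is true for $u$, because $(u,u')\mapsto(v,v')$ is dominant.

\medskip
We shall prove in section \ref{secObstruction} that there is no fourth
situation.

\section{Holomorphic Fuchsian Lax pair of third order}\label{secThree}

In (a) and (b), the square root is needed to select one of the two eigenvalues
$\pm\theta_j/2$ of a residue. In the symmetric square of (\ref{eqTwo}), the
eigenvalues are $\theta_j,0,-\theta_j$, and the middle one can be selected
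rationally. We shift it by one unit at $t=x$ and by the opposite unit at
$t=\infty$. This is done by the variables
\begin{equation}\label{eqPsi}
\Psi=G\begin{pmatrix}y_1^2\\y_1y_2\\y_2^2\end{pmatrix},\qquad
G=\begin{pmatrix}\tau&0&0\\0&1&0\\e-\nu\tau^2&\tau&1\end{pmatrix}.
\end{equation}

\begin{theorem}\label{thmThree}
With the notation (\ref{eqNot}), put $\tau_j=j-x$ and
$f_j=e/\tau_j-\nu\tau_j$. Define, for $j=0,1$,
\[
M_j=\begin{pmatrix}
2a_j&2\tau_jb_j&0\\
c_j/\tau_j-f_jb_j&-\tau_jb_j&b_j\\
c_j+(4a_j-\tau_jb_j)f_j&\ 2c_j+\tau_j(2a_j-\tau_jb_j+2f_jb_j)\ &\tau_jb_j-2a_j
\end{pmatrix},
\]
and
\[
M_x=\begin{pmatrix}1&0&0\\h&0&m\\4e\kappa/\xi&4me&0\end{pmatrix},\qquad
L_\infty=\begin{pmatrix}-m&-2m&0\\-2\nu m&m&0\\2\nu-h&-2h-1&0\end{pmatrix}.
\]
For all values of $\abcd$, the matrices
\[
L=-\frac{M_x}{t-x}+L_\infty,\qquad
M=\frac{M_0}{t}+\frac{M_1}{t-1}+\frac{M_x}{t-x}
\]
form a true Fuchsian pair whose commutativity condition is equivalent to
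$\PVI$. Their elements are affine in $(\abcd)$ and of degree at most two in
$u'$, with coefficients in
$\mathbb{Q}[x,u,1/(x(x-1)u(u-1)(u-x))]$.
\end{theorem}

\begin{proof}
Let $\partial$ be a derivation with $\partial y_1=ay_1+by_2$ and
$\partial y_2=cy_1-ay_2$, where $a,b,c$ are arbitrary for the moment.
Then $z=(y_1^2,y_1y_2,y_2^2)$ obeys
\[
\partial z_1=2az_1+2bz_2,\quad \partial z_2=cz_1+bz_3,\quad
\partial z_3=2cz_2-2az_3 .
\]
With $f=e/\tau-\nu\tau$, the inverse of (\ref{eqPsi}) is $z_1=\Psi_1/\tau$,
$z_2=\Psi_2$, $z_3=\Psi_3-\tau\Psi_2-f\Psi_1$. Hence
$\partial\Psi=\Omega\Psi$, where
\begin{equation}\label{eqOmega}
\begin{split}
\Omega={}&\begin{pmatrix}
2a&2\tau b&0\\
c/\tau-fb&-\tau b&b\\
c+(4a-\tau b)f&\ 2c+\tau(2a-\tau b+2fb)\ &\tau b-2a
\end{pmatrix}\\
&+\begin{pmatrix}\partial\tau/\tau&0&0\\0&0&0\\
\partial e/\tau-2\nu\,\partial\tau&\partial\tau&0\end{pmatrix}.
\end{split}
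\end{equation}

Take first $\partial=\partial_t$ and the elements $a,b,c$ of $\cM$, so that
$\partial\tau=1$ and $\partial e=0$. The poles at $t=0,1$ are simple, with
residues $M_0,M_1$. At $t=x$, a double pole could only occur in
$\Omega_{21}=(c-eb)/\tau+\nu\tau b$. It is absent because $c-eb$ is regular,
and the residue is $M_x$. At infinity we have $a=O(t^{-2})$,
$\tau^2b=1+O(t^{-1})$ and $c=\nu+O(t^{-1})$. Therefore
\[
\Omega_{31}\to\nu+\nu-2\nu=0,\qquad \Omega_{32}\to2\nu-1-2\nu+1=0,
\]
and the other elements tend to zero term by term. Thus $\Omega=M$.

Take next $\partial=\partial_x$ and the elements $\hat a,\hat b,\hat c$ of
$\cL$, so that $\partial\tau=-1$. The definition of $\kappa$ reads
$m'/m=2\kappa/\xi-m$, whence $e'=2me-4e\kappa/\xi$. Then (\ref{eqOmega}) gives
\[
\Omega=\begin{pmatrix}
-1/\tau-m&-2m&0\\
-h/\tau-2\nu m&m&-m/\tau\\
-4e\kappa/(\xi\tau)+2\nu-h&\ -4me/\tau-2h-1\ &0
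\end{pmatrix}=L .
\]

The equation $\PVI$ has not been used. So for any function $u(x)$, the matrix
$\partial_xM-\partial_tL+[M,L]$ is conjugate by $G$ to the image of $R$ in the
three-dimensional representation of $\mathfrak{sl}_2$. It vanishes if and only
if $E(u)=0$. A loop with trace $X$ for $\cM$ has trace $X^2-1$ for $M$, and
removing $\tr M=1/\tau$ only multiplies this by a constant. Hence the pair is
true.

The parameters occur only in $\nu,e,c_j,f_j,h$. These are affine in the
parameters and are never multiplied together. The derivative $u'$ occurs
linearly in $\kappa,a_j$ and quadratically in $c_j,h$, and these quantities are
not multiplied together either.
\end{proof}

The eigenvalues of $M_\infty,M_0,M_1,M_x$ are respectively
\[
(-1,\pm\theta_\infty),\quad(0,\pm\theta_0),\quad(0,\pm\theta_1),\quad
(1,\pm\theta_x).
\]
Each residue has a nonzero off-diagonal element free of the parameters. Unlike
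in the pair of Jimbo and Miwa, no singular point is lost at special values of
the exponents.

\section{Extension to the Garnier systems}\label{secGarnier}

Let $N\ge1$ and $n=N+3$. From now on the singular points are numbered
$x_1,\dots,x_N$, $x_{n-2}=0$, $x_{n-1}=1$, $x_n=\infty$, and an index $j$
refers to the point $x_j$. Keep the form (\ref{eqTwo}) of $\cM$, with
\begin{gather*}
a=\sum_{j<n}\frac{a_j}{t-x_j},\quad b=\sum_{j<n}\frac{b_j}{t-x_j},\quad
c=\nu+\sum_{j<n}\frac{c_j}{t-x_j},\\
\nu=\frac{\theta_n^2-1}{4},\qquad c_j=\frac{\theta_j^2-4a_j^2}{4b_j},
\end{gather*}
under the constraints
\begin{equation}\label{eqConstraints}
a_1=0,\quad \sum a_j=0,\quad \sum b_j=0,\quad \sum x_jb_j=1 .
\end{equation}
There remain $2N$ phase variables. They are birationally equivalent to the
unordered set of the $N$ couples $(u_l,a(u_l))$, where the $u_l$ are the finite
zeros of $b$. These are the usual coordinates of the Fuchsian system
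(\ref{eqRef}), and its isomonodromy equations are the Garnier system
\cite{Garnier,IKSY}.

Fuchsian pairs are defined as in (\ref{eqPair}), with
$M=\sum_{j<n}M_j/(t-x_j)$ and one matrix $L_i$ for each
$\partial_i=\partial/\partial x_i$, $i\le N$. Put $\tau=t-x_1$ and
$e=\theta_1^2/(4b_1^2)$, and for each $i$ define
\begin{gather*}
\hat a=-\frac{a_i}{t-x_i}-\frac{b_i}{2},\quad
\hat b=-\frac{b_i}{t-x_i},\quad
\hat c=-\frac{c_i}{t-x_i}-h_i-\nu b_i(t-x_i),\\
h_1=(c-eb)\big|_{t=x_1},\qquad
h_i=\frac{c_i-eb_i}{x_i-x_1}+\nu b_i(x_i-x_1)\quad(i\ne1).
\end{gather*}
The equations $R_{11}=R_{12}=0$ read
\begin{equation}\label{eqGarnier}
\partial_ia=\partial_t\hat a+\hat bc-b\hat c,\qquad
\partial_ib=\partial_t\hat b+2(\hat ab-a\hat b).
\end{equation}
The double poles at $x_i$ agree on both sides. At infinity the right-hand sides
are $O(t^{-2})$ and $O(t^{-3})$, and the first has no residue at $x_1$ by the
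choice of $h_i$. So (\ref{eqGarnier}) is a differential system for the
$a_j,b_j$ which preserves (\ref{eqConstraints}). It implies $R_{21}=0$ by the
argument of section \ref{secDouble}, and it is therefore the Garnier system.
The limit $x_1\to0$ shows as before that the traces of the monodromy are not
constant. The transformations (a) and (b) of section \ref{secOdd} apply without
change.

\begin{theorem}\label{thmGarnier}
For every $N$ and all exponents, the Garnier system is the commutativity
condition of a true Fuchsian pair of order three,
\[
M=\sum_{j<n}\frac{M_j}{t-x_j},\qquad L_i=-\frac{M_i}{t-x_i}+L_{i,\infty}.
\]
This pair is affine in $(\theta_1^2,\dots,\theta_n^2)$ and rational over
$\mathbb{Q}$ in the $x_j,a_j,b_j$. It is given by (\ref{eqOmega}).
\end{theorem}

\begin{proof}
In (\ref{eqOmega}) we evaluate $\partial_ie=-2e\,\partial_ib_1/b_1$ by means of
(\ref{eqGarnier}), which gives
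\[
\partial_1b_1=2b_1a(x_1)-b_1^2,\qquad
\partial_ib_1=2b_1\hat a(x_1)\quad(i\ne1).
\]
The matrices $M$ and $L_1$ are then treated as in Theorem \ref{thmThree}, with
$b_1,a(x_1),h_1$ in place of $m,\kappa/\xi,h$.

For $i\neq1$, the polar part of $L_i$ at $x_i$ is $-M_i/(t-x_i)$. There is no
pole at $x_1$, because $\hat c(x_1)=e\hat b(x_1)$ and
$\partial_ie=-4e\hat a(x_1)$. At infinity, $\hat a\to-b_i/2$,
$\tau\hat b\to-b_i$ and $\hat c/t\to-\nu b_i$. The terms linear in $t$ thus
cancel in $\Omega_{31}$ and $\Omega_{32}$, and $L_i$ is bounded.

The Garnier system implies commutativity, by conjugation with $G$. Conversely,
the first row of $\partial_iM-\partial_tL_i+[M,L_i]$ does not involve the
element $(3,1)$ of $L_i$, the only one in which (\ref{eqGarnier}) was used.
This row is therefore $(2R_{11},2\tau R_{12},0)$, and its vanishing gives
(\ref{eqGarnier}). The remaining assertions follow as in Theorem
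\ref{thmThree}.
\end{proof}

\section{The obstruction at second order}\label{secObstruction}

For a Fuchsian pair of order two, let $\pm\Theta_j/2$ be the eigenvalues of the
traceless part of the residue $M_j$, $j=1,\dots,n$.

\begin{theorem}\label{thmTwo}
Let $N\ge1$, and let $k\subset\CC$ be a field containing all the $\theta_j^2$.
A true Fuchsian pair of order two, rational over $k$, exists if and only if
\begin{equation}\label{eqCond}
\hbox{some }\theta_j\in k,\qquad\hbox{or}\qquad
N=1\hbox{ and the four }\theta_j^2\hbox{ are equal}.
\end{equation}
More precisely, suppose that (\ref{eqCond}) fails. Then for every true Fuchsian
pair of order two, with algebraic entries and arbitrary complex coefficients,
the $\Theta_j^2$ are constants and at least one of them is not in $k$.
\end{theorem}

Sufficiency was shown in sections \ref{secOdd} and \ref{secGarnier}, and
necessity follows from the last assertion, which we now prove.

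For pairs deduced from (\ref{eqRef}) by Schlesinger transformations, the reason
is a simple parity count. One has $\Theta_j=\pm\theta_j+m_j$ with integers
$m_j$ of odd sum. Some $m_j$ is then nonzero, and $\Theta_j^2\in k$ forces
$\theta_j\in k$. The difficulty is that a Lax pair need not have the monodromy
of (\ref{eqRef}), as shown by the transformation of Okamoto \cite{Okamoto} and
by case (c). We must first find how the two monodromies can be related.

For this we use Dehn twists. The passage from an irrational twist to a
Hamiltonian flow is borrowed from Goldman and Xia \cite{GX}. For $N=1$, the
dynamics of these twists, and the maps between character varieties which come
from folding transformations, are studied by Cantat and Loray \cite{CL}.

Until the end of the proof, we assume that \emph{no $\theta_j$ lies in $k$}.
For $z$ algebraic over $k$, let $\pr z\in k$ be the mean of the conjugates of
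$z$. This map is $k$-linear, it is the identity on $k$, and
\begin{equation}\label{eqPr}
z^2\in k\quad\Longrightarrow\quad z\in k\ \hbox{ or }\ \pr z=0 .
\end{equation}
Denote by $\vartheta_j$ the exponents of (\ref{eqRef}). They equal $\theta_j$,
except for one which equals $\theta_j-1$. Thus
\begin{equation}\label{eqOddSum}
\hbox{the }\pr\vartheta_j\hbox{ are integers with an odd sum}.
\end{equation}
Hence no sum $\sum\pm\vartheta_j$ is an even integer. Moreover no $\vartheta_j$
is rational, so that $p_j=2\cos\pi\vartheta_j\ne0,\pm2$.

\subsection{Known facts on the monodromy}

Let $\cX$ be the variety of conjugacy classes of representations $\rho$ in
${\rm SL}_2(\CC)$ of the fundamental group of the $n$-punctured sphere, with
local traces $p_j$. For a closed curve $s$, write $X_s=\tr\rho(s)$. A simple
closed curve is \emph{essential} if it has at least two punctures on each side.
Let $T_d$ be the polynomial defined by
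$T_d(\lambda+\lambda^{-1})=\lambda^d+\lambda^{-d}$.

\medskip\noindent
(F1) \emph{Riemann--Hilbert correspondence} \cite[\S1]{IIS}.
By the above, the exponents $\vartheta_j$ are nonspecial in the sense of
\cite{IIS}. The moduli spaces of parabolic connections with these exponents
form a smooth algebraic family $\cP\to\cT$ over the space $\cT$ of the
$(x_1,\dots,x_N)$. The fibres $\cP_x$ are irreducible and quasi-projective, of
dimension $2N$. The variety $\cX$ is smooth, affine and symplectic, and the
monodromy map $\cP_x\to\cX$ is biholomorphic. The isomonodromy vector fields
are algebraic on $\cP$. Over the universal cover $\widetilde\cT$ the family
becomes $\widetilde\cT\times\cX$, the solutions being the leaves
$\widetilde\cT\times\{\rho\}$. The group $\pi_1(\cT)$ acts as the pure mapping
class group.

The systems (\ref{eqRef}) form a Zariski open subset of $\cP$. Also, $\cX$ is
simply connected. Indeed, consider in $\cP_x$ the Zariski open set of Fuchsian
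systems whose distinguished eigenlines $l_j\in\mathbb{P}^1$ can be normalized
to $l_1=0$, $l_2=1$, $l_n=\infty$, with all the others finite. Each residue is
fixed by its eigenline up to the addition of a nilpotent matrix with that
kernel. The vanishing of the sum of the residues determines these nilpotent
matrices for $j=1,2,n$. So this open set is $\CC^{2N}$, and its fundamental
group maps onto that of $\cP_x$.

\medskip\noindent
(F2) \emph{Traces and twists} \cite{Goldman86,Goldman04,GX}.
Let $\ell_1,\dots,\ell_n$ be standard loops around the punctures, with
$\ell_1\cdots\ell_n=1$. The traces of the simple curves
$\ell_{i_1}\cdots\ell_{i_l}$, $i_1<\dots<i_l$, generate the ring of all
traces. Their Hamiltonian fields therefore span every tangent space of $\cX$.
Given an essential curve, one can renumber the punctures and choose the loops
so that it is $\ell_1\cdots\ell_i$. Each generating curve then has geometric
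intersection number $0$ or $2$ with it.

Let $s$ be essential, with $X_s(\rho)=\lambda+\lambda^{-1}\ne\pm2$. Diagonalize
$\rho(s)$, and conjugate the restriction of $\rho$ to one side of $s$ by
$\diag(w,1)$. The resulting \emph{twist orbit} $\rho_w$, $w\in\CC^*$, is an
orbit of the Hamiltonian field of $X_s$. The Dehn twist $g_s$ acts on it by
$w\mapsto\lambda^2w$.

The traces of the $N$ curves of a pants decomposition define a dominant map
$\cX\to\CC^N$. Its generic fibre is one orbit of the $N$ twists, and so is
connected. Hence the traces of distinct disjoint essential curves are
algebraically independent. Moreover, a small loop around $X_s=2$ in $\CC^N$
lifts to a loop in $\cX$, along which $\lambda$ is continued into
$\lambda^{-1}$.

\medskip\noindent
(F3) \emph{Curves meeting twice} \cite{Jimbo}.
Two essential curves $s,r$ with intersection number $2$ fill a sphere with four
holes. Number its boundary traces $P_1,\dots,P_4$ so that $s$ surrounds the
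holes $1,2$ and $r$ the holes $2,3$. Put
\begin{gather*}
A=P_1P_2+P_3P_4,\quad B=P_2P_3+P_1P_4,\quad C=P_1P_3+P_2P_4,\\
\Delta(X)=(X^2-P_1P_2X+P_1^2+P_2^2-4)(X^2-P_3P_4X+P_3^2+P_4^2-4).
\end{gather*}
Along a twist orbit of $s$, whatever the local traces,
\begin{equation}\label{eqJimbo}
\begin{gathered}
X_r(\rho_w)=Y_0+Y_+w+Y_-w^{-1},\\
Y_0=\frac{CX_s-2B}{X_s^2-4},\qquad Y_+Y_-=\frac{\Delta(X_s)}{(X_s^2-4)^2}.
\end{gathered}
\end{equation}
It follows that, for every integer $q\geq1$,
\begin{equation}\label{eqRec}
X_r\circ g_s^{q}+X_r\circ g_s^{-q}-T_{2q}(X_s)X_r
=\frac{T_{2q}(X_s)-2}{X_s^2-4}\,(2B-CX_s).
\end{equation}
This is a polynomial identity, so it also holds at $X_s=\pm2$. On $\cX$, the
function $X_s$ is independent of the $P_i$ by (F2). Hence
$\Delta(X_s)\not\equiv0$, and $\{X_s,X_r\}\not\equiv0$.

\subsection{The monodromy of an arbitrary pair}

Let $s$ be essential. Call $\rho$ \emph{$s$-irrational} if
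$X_s(\rho)=2\cos\pi\sigma$ with $\sigma$ real and irrational. The orbit of such
a point under any nonzero power of $g_s$ is dense in the circle $|w|=1$ of its
twist orbit.

\begin{lemma}\label{lemIrr}
Let $V$ be a smooth, connected, locally closed algebraic subvariety of $\cP_x$
on which $X_s$ is not constant. Then the $s$-irrational points of $V$ are not
contained in a countable union of proper analytic subsets of $V$.
\end{lemma}

\begin{proof}
The set $X_s(V)$ is open. If it did not meet $[-2,2]$, the root $\lambda$ of
$\lambda+\lambda^{-1}=X_s$ with $|\lambda|<1$ would be a bounded nonconstant
holomorphic function on a quasi-projective manifold, which is impossible.
So $X_s(V)$ contains a subinterval of $(-2,2)$. The critical values are
countable, hence the preimage of this interval contains a piece of smooth real
hypersurface on which ${\rm d}X_s\neq0$. In this piece the $s$-irrational
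points have full measure. A proper analytic subset has real codimension at
least two in $V$, so it has measure zero there.
\end{proof}

Fix a true Fuchsian pair of order two, and replace its matrices by their
traceless parts.

\begin{lemma}\label{lemMap}
The monodromy of the pair defines finitely many holomorphic maps $\phi$ from
$\cX$ to the ${\rm SL}_2$ character variety with free local traces, and they
are not all constant. There is $q\geq1$ such that each of them commutes with
$g_s^q$ for every essential $s$.
\end{lemma}

\begin{proof}
Let $U\subset\cP$ be a dense Zariski open set over which the algebraic
functions $M_j$ are finite and unramified. Let $W\subset\cX$ be the set of the
$\rho$ whose leaf does not meet $U$. It is invariant under all the $g_s$. It is
also a proper algebraic subset of $\cP_x$, since it is defined by the equations
of $\cP\setminus U$ and all their derivatives along the isomonodromy fields.

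We claim that $W$ has codimension at least two. Otherwise, let $V$ be the set
of smooth points of $W$ lying on one component of codimension one, and let $s$
be essential. If $X_s$ is constant on the hypersurface $V$, its Hamiltonian
field is tangent to $V$. If it is not, the circle $|w|=1$ through any
$s$-irrational point of $V$ lies in $W$. The field is then tangent to $V$ at
these points, and hence everywhere on $V$ by Lemma \ref{lemIrr}. So all these
fields are tangent to $V$, which contradicts (F2).

Let $\rho\notin W$. At a point of its leaf above $U$, the branches of $M$ give
finitely many germs at $\rho$ of holomorphic maps to the character variety.
This set of germs does not depend on the point, because the traces are first
integrals and the part of the leaf above $U$ is connected. We thus obtain a
finite unramified covering of $\cX\setminus W$ by germs. By the claim and (F1),
$\cX\setminus W$ is simply connected, so the germs define global maps. They
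extend across $W$ by the Riemann--Hartogs theorem. They are not all constant,
since the pair is true. Finally, the mapping class group permutes them by
$\phi\mapsto g\phi g^{-1}$, and one can take for $q$ the factorial of their
number.
\end{proof}

A tilde will denote a quantity computed on $\phi(\rho)$, for instance
$\tilde X_r=X_r\circ\phi$. A holomorphic function invariant under $g_s^q$ is
constant on the twist orbit of each $s$-irrational point. By Lemma
\ref{lemIrr}, it Poisson commutes with $X_s$. Therefore
\begin{equation}\label{eqDisjoint}
\{X_s,\tilde X_r\}=0\quad\hbox{if $r=s$ or if $r$ is disjoint from $s$}.
\end{equation}
In particular the local traces $\tilde p_j=2\cos\pi\Theta_j$ commute with all
the $X_s$. They are constant by (F2), so \emph{the $\Theta_j^2$ are constants}.
We now fix a nonconstant $\phi$.

Call \emph{interval curves} the curves $\ell_i\ell_{i+1}\cdots\ell_j$, with
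indices modulo $n$. The essential ones correspond to the diagonals of an
$n$-gon whose sides are the punctures. Two crossing diagonals give curves
meeting twice, and the four boundary curves in (F3) are then interval curves
too.

\begin{lemma}\label{lemCheb}
After renumbering the punctures and choosing the loops suitably, there is an
integer $d\ge1$ such that
\begin{equation}\label{eqCheb}
\tilde X_s=\varepsilon_sT_d(X_s),\qquad\varepsilon_s=\pm1,
\end{equation}
for every essential interval curve $s$. Moreover, for two such curves $s,r$
meeting twice:
\begin{enumerate}
\item[(i)] if $d\ge2$, then $A=B=C=0$ on $\cX$;
\item[(ii)] if $d=1$, then $\tilde\Delta(\varepsilon_sX)=\Delta(X)$ as
polynomials in $X$, and in particular $\tilde A=\varepsilon_sA$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1.} Suppose that $s,r$ meet twice and
$\{X_s,\tilde X_r\}\not\equiv0$. On the twist orbit of an $s$-irrational point,
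expand $\tilde X_r(\rho_w)=\sum_{l\in\ZZ}\eta_lw^l$. Compose (\ref{eqRec}) with
$\phi$. Since $\tilde X_s,\tilde B,\tilde C$ are constant on the orbit by
(\ref{eqDisjoint}), we get
\begin{equation}\label{eqModes}
\left[T_{2q|l|}(X_s)-T_{2q}(\tilde X_s)\right]\eta_l=0\qquad(l\ne0).
\end{equation}
At each $s$-irrational point, either $\{X_s,\tilde X_r\}$ or one of the
expressions in square brackets vanishes. By Lemma \ref{lemIrr}, there is
$d\ge1$ with $T_{2q}(\tilde X_s)\equiv T_{2qd}(X_s)$. Locally this means
$\tilde X_s=\zeta\lambda^d+\zeta^{-1}\lambda^{-d}$ with $\zeta^{2q}=1$.
Continuing $\lambda$ into $\lambda^{-1}$ as in (F2) gives $\zeta=\pm1$. So
(\ref{eqCheb}) holds for $s$. Then (\ref{eqModes}) shows that $\eta_l=0$ for
$l\ne0,\pm d$.

\emph{Step 2.} Suppose that (\ref{eqCheb}) holds for $s$, and let $r$ meet $s$
twice. Then $\{X_r,\tilde X_s\}=\pm T_d'(X_s)\{X_r,X_s\}\not\equiv0$. Step 1,
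with the roles exchanged, gives $\tilde X_r=\varepsilon_rT_{d'}(X_r)$ for some
$d'\geq1$. Now Step 1 applies to $(s,r)$ as well. At $s$-irrational points, the
Laurent polynomial
\[
T_{d'}(Y_0+Y_+w+Y_-w^{-1})=Y_+^{d'}w^{d'}+d'Y_0Y_+^{d'-1}w^{d'-1}+\cdots
\]
therefore contains only the powers $0,\pm d$. Since $Y_+\ne0$ wherever
$\Delta(X_s)\neq0$, we have $d'=d$.

If $d\ge2$, we also have $Y_0=0$ at these points, so $CX_s-2B\equiv0$ by Lemma
\ref{lemIrr}. As $X_s$ is independent of the $P_i$, this gives $B=C=0$.
Exchanging $s$ and $r$ gives $A=0$.

\emph{Step 3.} Since $\phi$ is not constant, some $\tilde X_r$ with $r$
essential is not constant. By (F2) and (\ref{eqDisjoint}), there is a curve $s$
meeting $r$ twice with $\{X_s,\tilde X_r\}\not\equiv0$. By Step 1,
(\ref{eqCheb}) holds for $s$. Choose the loops so that $s$ is an interval
curve. Any two diagonals of a polygon are linked by a chain of crossing
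diagonals: every diagonal crosses a shortest one, and consecutive shortest ones
cross. Step 2 then proves (\ref{eqCheb}) and (i).

\emph{Step 4.} Let $d=1$, and let $\rho$ be $s$-irrational. Since
$\tilde X_s=\pm X_s$, the twist $g_s$ has the same multiplier $\lambda^2$ at
$\rho$ and at $\phi(\rho)$. Computing $\tilde X_r(g_s^{ql}\rho)$ in two ways
gives, for all $l\in\ZZ$,
\[
\tilde Y_0+\tilde Y_+\lambda^{2ql}+\tilde Y_-\lambda^{-2ql}
=\varepsilon_r\left(Y_0+Y_+\lambda^{2ql}+Y_-\lambda^{-2ql}\right).
\]
Hence $\tilde Y_+\tilde Y_-=Y_+Y_-$. By (\ref{eqJimbo}) and Lemma
\ref{lemIrr}, $\tilde\Delta(\varepsilon_sX_s)=\Delta(X_s)$ on $\cX$. Each
$\tilde P_i$ is a constant or equals $\pm P_i$, and $X_s$ is independent of the
$P_i$. So this is an identity of polynomials in $X$. The coefficient of $X^3$
gives $\tilde A=\varepsilon_sA$.
\end{proof}

\subsection{End of the proof of Theorem \ref{thmTwo}}

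Assume that all the $\Theta_j^2$ lie in $k$. We must show that $n=4$ and that
the $\theta_j^2$ are equal.

\medskip\noindent
\emph{The case $n\ge5$ is impossible.} Let $Q_i$ be the trace of
$\ell_1\cdots\ell_i$. Then $Q_1=p_1$, $Q_{n-1}=p_n$, and $Q_2,\dots,Q_{n-2}$
are algebraically independent. For $2\le i\le n-2$, the curves
$s=\ell_1\cdots\ell_i$ and $r=\ell_i\ell_{i+1}$ have
\[
A=Q_{i-1}p_i+p_{i+1}Q_{i+1}.
\]
This is not identically zero, so $d=1$. Write $\tilde Q_i=\varepsilon_iQ_i$,
and identify coefficients in $\tilde A=\varepsilon_iA$. We obtain
\begin{gather*}
\tilde p_i=\varepsilon_{i-1}\varepsilon_ip_i\quad(3\le i\le n-2),\\
\tilde p_1\tilde p_2=\varepsilon_2p_1p_2,\qquad
\tilde p_{n-1}\tilde p_n=\varepsilon_{n-2}p_{n-1}p_n .
\end{gather*}
The product of these relations is $\prod\tilde p_j=\prod p_j\neq0$. Also
$\tilde p_3=\pm p_3$, and by cyclic symmetry $\tilde p_j=\pm p_j$ for all $j$.
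Thus $\Theta_j=\pm\vartheta_j+m_j$, with integers $m_j$ of even sum. By
(\ref{eqOddSum}), some $\pr\Theta_j$ is not zero. Then $\Theta_j\in k$ by
(\ref{eqPr}), and so $\theta_j\in k$, a contradiction.

\medskip\noindent
\emph{The case $n=4$, $d=1$ is impossible.} The roots of $\Delta$ are the
$2\cos\pi\chi_i$, where
\[
(\chi_1,\chi_2,\chi_3,\chi_4)=(\vartheta_1+\vartheta_2,\
\vartheta_1-\vartheta_2,\ \vartheta_3+\vartheta_4,\ \vartheta_3-\vartheta_4).
\]
Define $\tilde\chi_i$ in the same way from the $\Theta_j$. By Lemma
\ref{lemCheb}(ii), there are a permutation $\varpi$ and integers $m_i$, all of
the same parity, such that
\[
\tilde\chi_i=\pm\chi_{\varpi(i)}+m_i .
\]
By (\ref{eqOddSum}), the integers $\pr\chi_1,\pr\chi_2$ have one parity, and
$\pr\chi_3,\pr\chi_4$ have the other.

Suppose that $\varpi$ preserves the partition $\{1,2\},\{3,4\}$. Then each
$\Theta_i$ differs by an integer from some $\pm\theta_j$, so it is not in $k$.
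By (\ref{eqPr}) all the $\pr\Theta_i$ vanish. This is absurd, because two of
the $\pr\tilde\chi_i$ are odd.

Suppose that $\varpi$ does not preserve it. Then $\pr\tilde\chi_1$ and
$\pr\tilde\chi_2$ have opposite parities, and so have $\pr\tilde\chi_3$ and
$\pr\tilde\chi_4$. All four $\pr\Theta_i$ thus lie in $\frac12+\ZZ$. By
(\ref{eqPr}) all the $\Theta_i$ lie in $k$. Then so do the $\chi_i$ and the
$\theta_j$, a contradiction.

\medskip\noindent
\emph{There remains $n=4$, $d\ge2$.} The equations $A=B=C=0$, with all
$p_j\neq0$, imply that the four $p_j^2$ are equal. So
$\theta_j=\pm\theta_1+m_j$ with integers $m_j$. Applying $\pr$ gives $m_j=0$.
The four $\theta_j^2$ are therefore equal, which proves Theorem \ref{thmTwo}.
\qed

\subsection{Consequences}

\begin{corollary}\label{corHolo}
For $\PVI$ and for every Garnier system, consider true Fuchsian pairs as
functions of the parameters $(\theta_1^2,\dots,\theta_n^2)\in\CC^n$.
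A holomorphic pair of order two exists near every point other than the origin.
Near the origin there is no pair of order two whose $\Theta_j^2$ are
meromorphic. The smallest order of a pair holomorphic on $\CC^n$ is three.
\end{corollary}

\begin{proof}
Near a point where $\theta_j^2\ne0$, a square root $\theta_j$ is holomorphic,
and (a) or (b) of section \ref{secOdd} applies.

Suppose that the $\Theta_j^2$ are meromorphic on a polydisc centred at the
origin, and that the pair is true on a nonempty open subset. The field
generated over $\mathbb{Q}$ by the functions $\theta_j^2$ and $\Theta_j^2$ is
countable. So we can choose a point of this open subset where all its nonzero
elements are holomorphic and nonzero. Evaluation at this point is an
isomorphism onto a subfield $k$ of $\CC$. The coordinates $\theta_j^2$ are
distinct functions. None is the square of a meromorphic function, since each
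has a simple zero along a hyperplane through the origin. Thus (\ref{eqCond})
fails for $k$, while all $\Theta_j^2\in k$. This contradicts Theorem
\ref{thmTwo}.

A pair of order one is never true, and Theorems \ref{thmThree} and
\ref{thmGarnier} provide the order three.
\end{proof}

Taking $k=\mathbb{R}$ in Theorem \ref{thmTwo} gives the following.

\begin{corollary}
For real $\abcd$, a true Fuchsian pair of $\PVI$ of order two, rational over
$\mathbb{R}$, fails to exist exactly when
\[
\alpha<0,\quad\beta>0,\quad\gamma<0,\quad\delta>\tfrac12
\]
and the numbers $\alpha,-\beta,\gamma,\frac12-\delta$ are not all equal.
The pair of Theorem \ref{thmThree} is real in all cases.
\end{corollary}

\section{Conclusion}

A true matrix Lax pair of the general $\PVI$ can have any two of the following
three properties, but not all three: order two, only the four simple poles
$\infty,0,1,x$, and holomorphic dependence on $\abcd$ on all of $\CC^4$.
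The pairs of Loray and Conte give up the third property, and the single square
root they contain is unavoidable. The companion form (\ref{eqTwo}) gives up the
second, and the pair of Theorem \ref{thmThree} gives up the first. The same
holds for all Garnier systems. We have not examined the analogous question for
the $q$-discrete pairs of \cite{Conte2025}, where evenness would be replaced by
symmetry in each couple of characteristic exponents.

\end{document}
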